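# Sharp spectral bounds for the torsion function of stable processes on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constant in the inequality $\|u_D\|_\infty\le M/\lambda(D)$ between the maximal mean exit time and the bottom of the Dirichlet spectrum of the isotropic $\alpha$-stable process, over all open sets $D\subset\mathbb R^d$. For every $\alpha\in(0,2]$ we determine the first two terms of $M$ as $d\to\infty$. This removes the convexity hypothesis from Panzo's estimate and halves its leading constant. The second term is new even for Brownian motion. We also prove explicit bounds valid in every dimension.

## 1. Results

Let $X$ be the Lévy process in $\mathbb R^d$ with $\mathbb E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Put $s=\alpha/2\in(0,1]$ and $A=(-\Delta)^s$, and let $\mathcal E$ be the quadratic form of $A$. For a nonempty open set $D$ with exit time $\tau_D$, let
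$$u_D(x)=\mathbb E_x\tau_D,\qquad \lambda(D)=\inf\{\mathcal E(v):v\in C_c^\infty(D),\ \|v\|_2=1\}.$$
Let $M_{d,s}$ be the least constant such that $\|u_D\|_\infty\le M_{d,s}/\lambda(D)$ for all open $D\subset\mathbb R^d$. Let $C_{d,s}$ be the corresponding constant for convex $D$. Set
$$N=N_{d,s}=\frac{(d/8)^s}{\Gamma(1+s)}.$$

### Previous results

For Brownian motion, Vogt [V] proved
$$M_{d,1}\le \frac d8+\frac14\sqrt{5\left(1+\tfrac14\log2\right)d}+1\tag{1.1}$$
and showed that the term $d/8$ is sharp. Bañuelos, Mariano and Wang [BMW] refined (1.1) numerically.

For $s<1$, Giorgi and Smits [GS] obtained constants growing superexponentially in $d$. Further bounds, without sharp dependence on $d$, are in [BL], [F] and [MW]. The best dimensional estimate I know is that of Panzo [P], which is for convex sets:
$$C_{d,s}\le\frac{2}{\Gamma(1+s)}\,C_{d,1}^{\,s}.\tag{1.2}$$
Together with (1.1) and his estimate for the ball, it gives $\frac12N\le C_{d,s}\le(2+o(1))N$. Panzo asked for an asymptotically sharp bound, and for a refinement of (1.2) that becomes sharp as $\alpha\uparrow2$.

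### New results

**Theorem 1.** *Fix $s\in(0,1]$. As $d\to\infty$,*
$$M_{d,s}=\frac{(d/8)^s}{\Gamma(1+s)}\left[1+(\kappa_s+o(1))\Big(\frac{8s}{d}\Big)^{\frac s{1+s}}\right],\qquad \kappa_s=(1+s)^{-\frac1{1+s}}\,\Gamma\Big(\frac s{1+s}\Big).$$
*The same expansion holds if only bounded connected open sets are allowed. Moreover, $C_{d,s}=(1+o(1))N$.*

In particular,
$$M_{d,1}=\frac d8+\frac{\sqrt{\pi d}}4+o(\sqrt d).$$
So the order $\sqrt d$ in (1.1) is correct, and the asymptotically optimal replacement for $5(1+\frac14\log 2)\approx5.87$ is $\pi$.

**Theorem 2.** *For all $d\ge1$ and $s\in(0,1]$,*
$$M_{d,s}\le K+4\sqrt{K\log K},\qquad K=N+6.$$
*For $d\ge3$ one also has $M_{d,s}\le2.1\,(N+3)$.*

When $N$ is small, these constants exceed the one in (1.2). Some loss is unavoidable, because (1.2) is false for nonconvex domains when $s$ is small (see the end of Section 5). For convex sets we improve (1.2) for every $d$ and every $s<1$.

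**Theorem 3.** *For all $d\ge1$ and $0<s<1$,*
$$C_{d,s}\le\frac{1+\omega_s}{\Gamma(1+s)}\,C_{d,1}^{\,s},\qquad \omega_s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\min(1,8x/\pi)^{s/2}}{x^s(1+x)}\,dx.$$
*Here $\omega_s<1$, and $\omega_s=O(1-s)$ as $s\uparrow1$.*

These theorems answer both of Panzo's questions.

The upper bounds in Theorems 1 and 2 come from a one-dimensional inequality for spherical $L^2$ means of the Green function. The lower bound uses a perforated domain that imitates a potential saturating Hardy's inequality.

For upper bounds it suffices, by exhaustion and translation, to estimate $\lambda(D)u_D(0)$ for bounded $D\ni0$. By scaling we may prescribe the value of $\lambda(D)$. Unless stated otherwise, $d\ge3$ in Sections 2–6.

## 2. A radial inequality for the Green function

### Constants

Put $\gamma=d/2-s$ and $\mu(x)=\Gamma(x+s)/\Gamma(x)$. Since $\Gamma'/\Gamma$ is concave, $\mu$ is log-concave on $(0,\infty)$ and $(\log\mu)'(x)\ge s/x$. Thus $x^{-s}\mu(x)$ is nondecreasing. It equals $1+O(1/x)$ at infinity.

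The free Green function is $G_0(x)=c_0|x|^{-2\gamma}$, and
$$\int_{B_r}G_0=c_1r^{2s},\qquad c_1=\frac1{4^s\mu(1)\mu(\gamma)}.$$
We use the classical formula, valid for $x\neq 0$ and $|\beta|<\gamma+2s$,
$$A|x|^{\beta-\gamma}=\Psi(\beta)|x|^{\beta-\gamma-2s},\qquad\Psi(\beta)=4^s\mu\Big(\frac{\gamma+\beta}2\Big)\mu\Big(\frac{\gamma-\beta}2\Big).$$
We also use Hardy's inequality ([H], [FLS]):
$$\mathcal E(v)\ge H\int|x|^{-2s}v^2,\qquad H=\Psi(0)=4^s\mu(\gamma/2)^2.\tag{2.1}$$
The properties of $\mu$ give $\mu(\gamma/2)^2/\mu(\gamma)\le(\gamma/4)^s$, and hence
$$c_1H\le N,\qquad c_1H=N(1+O(1/d)),\qquad H\sim(d/2)^{2s}.\tag{2.2}$$
Put $H_\beta=H-\Psi(\beta)$. Then $H_\gamma=H$, and $H_\beta=\beta^2$ when $s=1$.

### Logarithmic coordinates

For $s<1$ the jump kernel of $X$ is
$$J(x)=\frac{c_2}{|S^{d-1}|}|x|^{-d-2s},\qquad c_2=\frac{2s\,4^s\mu(d/2)}{\Gamma(1-s)}.$$
With $d\omega$ the uniform probability measure on the sphere, define the even function
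$$j(t)=c_2\int(2\cosh t-2\omega_1)^{-d/2-s}\,d\omega.$$
In the coordinates $x=e^y\omega$, one has $A[\varphi(\log|x|)]=-e^{-2sy}\mathcal L^+\varphi(y)$, where
$$\mathcal L^\pm\varphi(y)=\int_0^\infty\Big[e^{\gamma t}\big(\varphi(y\pm t)-\varphi(y)\big)+e^{-\gamma t}\big(\varphi(y\mp t)-\varphi(y)\big)\Big]j(t)\,dt.$$
For $s=1$ the same holds with $\mathcal L^\pm=\partial_y^2\pm2\gamma\partial_y$. For $s<1$, taking $\varphi=e^{(\beta-\gamma)y}$ gives
$$H_\beta=\int_0^\infty4\sinh^2(\beta t/2)\,j(t)\,dt,\qquad\text{and so}\qquad\int_0^\infty t^2j(t)\,dt\le \frac H{\gamma^2}.\tag{2.3}$$

Let $D\ni0$ be bounded and open, let $\lambda=\lambda(D)$, and let $G=G_D(0,\cdot)$, extended by zero. Define
$$F(y)=\Big(\int(G/G_0)^2(e^y\omega)\,d\omega\Big)^{1/2}.$$
Then $0\le F\le1$, and $F(y)=0$ for large $y$. By Cauchy–Schwarz,
$$u_D(0)=\int G\le 2s\,c_1\int_{\mathbb R}e^{2sy}F(y)\,dy.\tag{2.4}$$

**Lemma 4.** *Let $\chi$ be locally Lipschitz on $\mathbb R$ and vanish near $-\infty$. If $s<1$, then*
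$$\lambda\int e^{2sy}F^2\chi^2\,dy\le\int_0^\infty j(t)\int F(y)F(y-t)\big(e^{\gamma t/2}\chi(y)-e^{-\gamma t/2}\chi(y-t)\big)^2dy\,dt.\tag{2.5}$$
*If $s=1$, the inequality holds with right side $\int F^2(\gamma\chi+\chi')^2dy$.*

*Proof.* Let $f(x)=|x|^\gamma\chi(\log|x|)$. Let $g_n$ be the Green potential in $D$ of the uniform probability density on $B_{1/n}$. Then $0\le g_n\le CG_0$ with $C$ independent of $n$, and $g_n\to G$ off the origin.

The functions $g_n$, $fg_n$ and $f^2g_n$ lie in the Dirichlet form domain of $D$. For large $n$ we have $\mathcal E(g_n,f^2g_n)=0$, since $f$ vanishes near $0$. The identity underlying Agmon estimates and the ground state representation [FLS] now gives
$$\lambda\|fg_n\|_2^2\le\mathcal E(fg_n)-\mathcal E(g_n,f^2g_n)=\frac12\iint g_n(x)g_n(x')\big(f(x)-f(x')\big)^2J(x-x')\,dx\,dx'.$$
For $s=1$ the last expression is $\int g_n^2|\nabla f|^2$. By dominated convergence we may replace $g_n$ by $G$ on the two ends of this chain.

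Substitute $x=e^y\omega$ and $x'=e^{y-t}\omega'$. For $s=1$ this gives the claim directly. For $s<1$, the kernel $c_2(2\cosh t-2\omega\cdot\omega')^{-d/2-s}$ has norm at most $j(t)$ on $L^2(d\omega)$, by Schur's test. This gives (2.5). ∎

## 3. Proof of Theorem 2

Take $\beta=\gamma+3s/2$ and scale $D$ so that $\lambda=H_\beta$. Put $K_0=c_1H_\beta$. Since $\mu$ is log-concave and $\gamma\ge1-3s/4$,
$$c_1(H_\beta-H)=3\,\frac{\mu(\gamma+3s/4)}{\mu(\gamma)}\cdot\frac{\mu(1-3s/4)}{\mu(1)}\le3.\tag{3.1}$$
So $K_0\le N+3$.

Regard $F$ as a function of $\rho=e^{2sy}$, and put
$$\mathcal J=\int_1^\infty(\rho-1)\rho^{1/2}F^2\,d\rho.$$
For $\eta>0$ we have
$$\int_{1+\eta}^\infty\frac{d\rho}{(\rho-1)\rho^{1/2}}=\log\frac{\sqrt{1+\eta}+1}{\sqrt{1+\eta}-1}\le\log(2+4/\eta).$$
Hence (2.4) and Cauchy–Schwarz give
$$\lambda u_D(0)\le K_0\int_0^\infty F\,d\rho\le K_0\Big(1+\eta+\sqrt{\mathcal J\log(2+4/\eta)}\Big).\tag{3.2}$$

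We bound $\mathcal J$ by applying Lemma 4 with $\chi(y)=e^{-\gamma y}(e^{\beta y}-R^\beta)_+$. The square in (2.5) is then at most
$$\mathbf 1_{\{y>\log R\}}\,e^{3sy/2}e^{3s(y-t)/2}\,4\sinh^2(\beta t/2).$$

**The second bound.** By Cauchy–Schwarz and (2.3), the right side of (2.5) is at most $H_\beta\int e^{3sy}F^2dy$. For $s=1$ this is immediate. Letting $R\downarrow0$ gives
$$\mathcal J\le\int_0^1(1-\rho)\rho^{1/2}d\rho=\frac4{15}.$$
Taking $\eta=1/9$ in (3.2) gives $M_{d,s}\le2.1(N+3)$.

**The first bound.** Suppose $d\ge10$ and take $R=1$. Let $\phi(y)=e^{3sy/2}F(y)$ for $y>0$, and $\phi(y)=e^{3sy/2}$ for $y\le0$. For $t>0$,
$$\int_0^\infty\phi(y)\phi(y-t)\,dy\le\int_{\mathbb R}\phi^2-\frac{e^{-3st/2}}{3s}=\int_0^\infty\phi^2+\frac{1-e^{-3st/2}}{3s}.$$
Also,
$$4e^{-3st/2}\sinh^2(\beta t/2)=e^{\gamma t}(1-e^{-\beta t})^2\ge4\sinh^2(\gamma t/2).$$
Thus Lemma 4 and (2.3) yield
$$H_\beta\int_0^\infty e^{2sy}(1-e^{-\beta y})^2\phi^2\,dy\le H_\beta\int_0^\infty\phi^2\,dy+\frac{H_\beta-H}{3s}.$$
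For $s=1$ this holds even without the last term. Using $(1-e^{-\beta y})^2\ge1-2e^{-\beta y}$, $F\le1$ and (3.1), we get
$$\mathcal J\le\frac2{K_0}+\frac{8s}{d-9s}.\tag{3.3}$$

Now let $d\ge1$ be arbitrary. Passing from $D$ to $D\times\mathbb R$ preserves $\|u_D\|_\infty$ and does not decrease $\lambda$. So $M_{d,s}\le M_{d+24,s}$, and we apply (3.2) and (3.3) in dimension $d+24$.

Log-convexity of $\Gamma$ gives $\Gamma(1+s)\ge(1+s)^{s-1}\ge 3^{s-1}$. Therefore
$$K_0\le N_{d+24,s}+3\le N_{d,s}+6=K.$$
Also $sN\le(d/8)^s\le sd/8+1-s$, so $8sK\le d+48$. It follows that
$$K_0^2\mathcal J\le2K+\frac{d+48}{d+15}K\le6K.$$
Take $\eta=1/K$. Since $K\ge6$,
$$M_{d,s}\le K+1+\sqrt{6K\log(4K+2)}\le K+4\sqrt{K\log K}.\qquad∎$$

## 4. The high-dimensional limit of the radial operators

In Sections 4–6, $s$ is fixed and constants $C$ do not depend on $d$ or $D$. Put
$$\varepsilon=(8s/d)^{s/(1+s)},\qquad\delta=\frac\varepsilon{2s},\qquad y=\delta z,\qquad\xi_d(z)=\frac{e^{\varepsilon z}-1}\varepsilon.$$
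Then $e^{2sy}=1+\varepsilon\xi_d(z)$. Also $\gamma\delta\to\infty$ and $\varepsilon\delta^2\gamma^2\to\infty$.

Let $L_d^\pm$ be the operator $(H\varepsilon)^{-1}\mathcal L^\pm$ written in the variable $z$. Define $L^\pm=\pm\partial_z$ for $s=1$, and for $s<1$ define
$$L^\pm\varphi(z)=\int_0^\infty\big(\varphi(z\pm t)-\varphi(z)\big)\nu(t)\,dt,\qquad\nu(t)=\frac{s\,t^{-1-s}}{\Gamma(1-s)}.$$

**Lemma 5.** *For $s<1$ and large $d$,*
$$L_d^\pm\varphi(z)=\int_0^\infty\big(\varphi(z\pm t)-\varphi(z)\big)p_d(t)\,dt+\int_0^\infty\big(\varphi(z+t)+\varphi(z-t)-2\varphi(z)\big)q_d(t)\,dt,$$
*where $p_d,q_d\ge0$ and*
$$p_d\to\nu\text{ pointwise},\qquad p_d(t)\le Ct^{-1-s}e^{-s\varepsilon t},\qquad\int_0^\infty t^2e^{\gamma\delta t}q_d(t)\,dt\to0.\tag{4.1}$$
*For all $s\le1$ and $\varphi\in C_c^\infty(\mathbb R)$, $L_d^+\varphi\to L^+\varphi$ in $L^1(\mathbb R)$.*

*Proof.* For $s=1$ the last claim is a direct computation, so let $s<1$. The decomposition holds with
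$$p_d(t)=\frac{\delta}{H\varepsilon}\,2\sinh(\gamma\delta t)\,j(\delta t),\qquad q_d(t)=\frac\delta{H\varepsilon}\,e^{-\gamma\delta t}j(\delta t).$$
By (2.3), the integral in (4.1) is at most $(\varepsilon\delta^2\gamma^2)^{-1}$, which tends to $0$.

For $t>0$ put $r=e^{-2t}$. The hypergeometric formula for spherical means, Euler's transformation and Euler's integral give, for $d\ge5$,
$$e^{\gamma t}j(t)=c_2r^s\,{}_2F_1\big(\tfrac d2+s,1+s;\tfrac d2;r\big)=c_2r^s(1-r)^{-1-2s}\,\mathbb E(1-rY)^s,$$
where $Y$ has the $\mathrm{Beta}(d/2-1-s,\,1+s)$ law. Since $Y\le1$ and $\mathbb EY\ge1-4/d$, Jensen's inequality gives
$$1\le\frac{e^{\gamma t}j(t)}{c_2r^s(1-r)^{-1-s}}\le1+\frac4{d(1-r)}.$$
Now $2\sinh(\gamma t)=(1-r^\gamma)e^{\gamma t}$ and $1-r^\gamma\le\min(1,\gamma(1-r))$. Hence
$$2\sinh(\gamma t)j(t)\le3c_2r^s(1-r)^{-1-s}\le Cd^st^{-1-s}e^{-2s^2t}.$$
Finally, $c_22^{-1-s}\sim s\,d^s/\Gamma(1-s)$ and $d^s\delta^{-s}/(H\varepsilon)\to1$. Replacing $t$ by $\delta t$ in the last two displays proves (4.1). The $L^1$ convergence follows by dominated convergence. ∎

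## 5. The lower bound in Theorem 1

Let
$$V(x)=H(1-|x|^{-2s})_+,\qquad U(x)=\mathbb E_x\int_0^\infty e^{-\int_0^tV(X_h)\,dh}\,dt.$$
By (2.1),
$$\mathcal E(v)+\int Vv^2\ge H\|v\|_2^2.\tag{5.1}$$

We replace $V$ by small holes, following Kac's Wiener sausage method [K]. Perforated domains were used in [vdB] and [HLP] for the opposite problem of minimizing $\lambda\|u\|_\infty$.

**Lemma 6.** *$M_{d,s}\ge H\,U(0)$, even if $M_{d,s}$ is defined using only bounded connected open sets.*

*Proof.* For a time interval $I$ let $\Sigma_r(I)=\bigcup_{t\in I}\overline B(X_t,r)$. Since $X$ is transient, the law of large numbers for the sausage says that $|\Sigma_1([0,t])|/t$ converges almost surely and in $L^1$ to a constant $c\in(0,\infty)$. This constant is the capacity of the unit ball; see [CSS] and its references. With $n_r=r^{2s-d}/c$, scaling gives
$$n_r|\Sigma_r(I)|\to|I|\quad\text{in }L^1\text{ as }r\downarrow0.\tag{5.2}$$

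Partition $[0,t]$ into intervals $I_i$, and write $\Sigma_r=\Sigma_r([0,t])$. By (5.2), $n_r\big(\sum_i|\Sigma_r(I_i)|-|\Sigma_r|\big)\to0$, so overlaps are negligible. The potential $V$ is bounded and uniformly continuous. Thus, up to an error tending to zero in probability, $n_r\int_{\Sigma_r}V$ lies between the lower and upper Darboux sums of the càdlàg function $V(X_\cdot)$. Refining the partition gives
$$n_r\int_{\Sigma_r}V\to\int_0^tV(X_h)\,dh\quad\text{in probability}.\tag{5.3}$$

Fix a ball $\Omega$. Form $D_r$ by removing from $\Omega$ the closed balls of radius $r$ centred at the points of a Poisson process of intensity $n_rV(x)\,dx$. Let $P_t^{D_r}$ be the killed semigroup, and let $P_t^V$ be the Feynman–Kac semigroup of $A+V$ in $\Omega$.

A given path avoids all the holes up to time $t$ with probability $\exp(-n_r\int_{\Sigma_r}V)$. So for bounded $f,g$ on $\Omega$, the mean of $\langle g,P_t^{D_r}f\rangle$ tends to $\langle g,P_t^Vf\rangle$, by (5.3).

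The second moment involves the union of two independent sausages $\Sigma_r,\Sigma_r'$. By translation invariance and (5.2),
$$n_r\int_{\mathbb R^d}\mathbb E\,|\Sigma_r\cap(x+\Sigma_r')|\,dx=n_r(\mathbb E|\Sigma_r|)^2\to0.$$
Their intersection is therefore negligible, and the variance tends to $0$. A diagonal argument gives deterministic sets $D_n\subset\Omega$ such that $P_t^{D_n}\to P_t^V$ weakly on $L^2(\Omega)$ for all rational $t>0$.

Each $D_n$ has finitely many components. Join them by thin tubes around line segments in $\Omega$. Segments are polar for $d\ge3$, so the resulting semigroups converge strongly to $P_t^{D_n}$ as the tubes shrink. We may thus assume that $D_n$ is connected.

Suppose $\lambda(D_n)\to\lambda_\infty<\infty$ along a subsequence. The normalized ground states $\phi_n$ are bounded in $H^s(\mathbb R^d)$ and vanish outside $\Omega$. A further subsequence converges in $L^2$ to some $\phi$. By (5.1),
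$$e^{-\lambda_\infty}=\lim\langle\phi_n,P_1^{D_n}\phi_n\rangle=\langle\phi,P_1^V\phi\rangle\le e^{-H}.$$
Hence $\liminf\lambda(D_n)\ge H$.

For a bounded probability density $g$ on $\Omega$, monotonicity in $t$ and Fatou's lemma give
$$\liminf\|u_{D_n}\|_\infty\ge\liminf\int_0^\infty\langle g,P_t^{D_n}1\rangle\,dt\ge\int_0^\infty\langle g,P_t^V1\rangle\,dt.$$
Letting $\Omega\uparrow\mathbb R^d$ yields $M_{d,s}\ge H\int gU$. By Fatou's lemma $U$ is lower semicontinuous, so we may let $g$ concentrate at $0$. ∎

### The limiting profile

Let $G_V$ be the Green function of $A+V$ with pole $0$, so that $U(0)=\int G_V$. It is radial, and we write
$$G_V(x)=G_0(x)\,a_d(\delta^{-1}\log|x|),\qquad 0\le a_d\le1.$$
Since $V=0$ on $B_1$, we have $G_V\ge G_{B_1}(0,\cdot)\ge G_0-c_0$ there. Thus $a_d(z)\ge1-e^{2\gamma\delta z}$ for $z<0$. For every $Z>0$ it follows that
$$HU(0)\ge c_1H\Big(1-\frac{2s}d+\varepsilon\int_0^Za_d\Big).\tag{5.4}$$

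The Feynman–Kac formula gives $\int G_V\,(A+V)f=0$ for $f\in C_c^\infty(\mathbb R^d\setminus\{0\})$. For radial $f$ this reads
$$\int a_d\,L_d^+\varphi=\int(\xi_d)_+\,a_d\,\varphi,\qquad\varphi\in C_c^\infty(\mathbb R).$$
Let $a$ be any weak-$*$ limit point of $(a_d)$ in $L^\infty$. Then $0\le a\le1$ and $a=1$ on $(-\infty,0)$. By Lemma 5, $\int aL^+\varphi=\int z_+a\varphi$. Equivalently,
$$L^-(a*\psi)=(z_+a)*\psi\qquad\text{for all }\psi\in C_c^\infty(\mathbb R).\tag{5.5}$$

Take a smooth probability density $\psi$ with compact support in $[0,\infty)$, and let $\hat a(p)=\int_0^\infty e^{-pz}a(z)\,dz$. The function $1-a*\psi$ vanishes on $(-\infty,0]$. On such functions $-L^-$ multiplies the Laplace transform by $p^s$. So (5.5) gives $p^s(1/p-\hat a)=-\hat a'$, that is,
$$\big(e^{-p^{1+s}/(1+s)}\,\hat a(p)\big)'=-p^{s-1}e^{-p^{1+s}/(1+s)}.$$
Since $0\le\hat a(p)\le1/p$, integration over $(0,\infty)$ yields
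$$\int_0^\infty a=\int_0^\infty p^{s-1}e^{-p^{1+s}/(1+s)}\,dp=\kappa_s.\tag{5.6}$$
This holds for every limit point $a$. Since $1/d=o(\varepsilon)$, Lemma 6, (5.4) and (2.2) give
$$M_{d,s}\ge N\big(1+(\kappa_s-o(1))\varepsilon\big).$$

**Remark (failure of (1.2) without convexity).** Fix $d\ge3$ and let $s\downarrow0$. Then $H\to1$, and for each $k\in\mathbb N$,
$$\mathbb E_0|X_1|^{-2sk}=\frac{k!\,\Gamma(d/2-sk)}{4^{sk}\,\Gamma(d/2)\,\Gamma(1+sk)}\to k!.$$
So $|X_1|^{-2s}$ converges in law to a standard exponential variable. Hence
$$\mathbb E_0V(X_h)\to1-\frac{1-e^{-h}}h<\frac h{1+h}.$$
Lemma 6, Jensen's inequality and Fatou's lemma give
$$\liminf_{s\downarrow0}M_{d,s}>\int_0^\infty(1+t)e^{-t}dt=2.$$
The right side of (1.2), on the other hand, tends to $2$.

## 6. The upper bound in Theorem 1

Scale $D$ so that $\lambda=H$. Put
$$\ell=d^{-2/3},\qquad k=\pi/\ell,\qquad\chi(h)=\sqrt{2/\ell}\,\sin(kh)\,\mathbf 1_{[0,\ell]}(h).$$
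Define
$$\Theta(y)=\int F(y+h)^2\chi(h)^2\,dh,\qquad\Phi=\sqrt\Theta.$$
Then $\Theta\in C^2$, $0\le\Theta\le1$, and $\Theta(y)=0$ for large $y$.

We have $\int F(y+h)\chi(h)^2dh\le\Phi(y)$. Multiply this by $e^{2sy}$, integrate, and use (2.4) and (2.2). The result is
$$\lambda u_D(0)\le Ne^{2s\ell}\cdot2s\int e^{2sy}\Phi(y)\,dy.\tag{6.1}$$
We will apply Lemma 4 to the translates $\chi(\cdot-y)$. The left side of (2.5) is then at least $He^{2sy}\Theta(y)$.

### 6.1. The case $s=1$

Here $H=\gamma^2$. Since $\chi'^2=\frac12(\chi^2)''+k^2\chi^2$, Lemma 4 gives
$$(\gamma^2e^{2y}-\gamma^2-k^2)\,\Theta\le\tfrac12\Theta''-\gamma\Theta'.$$
Define $y_1$ by $e^{2y_1}=1+k^2/\gamma^2$. We claim that $\Theta(y_1+t)\le e^{-\gamma t^2}$ for $t\ge0$.

Otherwise $e^{\gamma t^2}\Theta(y_1+t)$ has a maximum greater than $1$ at some $t>0$. At that point $\Theta'/\Theta=-2\gamma t$ and $\Theta''/\Theta\le4\gamma^2t^2-2\gamma$. This gives
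$$(\gamma^2+k^2)(e^{2t}-1)\le2\gamma^2(t+t^2)-\gamma,$$
which is false. So the claim holds, and (6.1) yields
$$M_{d,1}\le\frac d8\,e^{2\ell}\Big(1+\frac{k^2}{\gamma^2}\Big)\Big(1+2\int_0^\infty e^{2t-\gamma t^2/2}dt\Big)=\frac d8+\frac{\sqrt{\pi d}}4+O(d^{1/3}).$$

### 6.2. A comparison principle for $s<1$

**Lemma 7.** *Let $g\in C^2(\mathbb R)$ be positive and bounded, with $g\ge1$ on $(-\infty,0]$. Put $r_\pm=g(y\pm t)/g(y)$ and*
$$Q(y)=\frac12\int_0^\ell\big[e^{\gamma t}(r_--1)^2+e^{-\gamma t}(r_+-1)^2\big]j(t)\,dt.$$
*Suppose that, whenever $g(y)<1$,*
$$\frac{\mathcal L^-g(y)}{g(y)}+Q(y)+\frac{k^2H}{\gamma^2}<H(e^{2sy}-1).\tag{6.2}$$
*Then $\Phi\le g$.*

*Proof.* Otherwise $\Phi/g$ attains a maximum greater than $1$ at some $y$. At this point $g(y)<1$ and $\Phi(y\pm t)\le r_\pm\Phi(y)$. Let $I(t)$ be the inner integral in (2.5) for the test function $\chi(\cdot-y)$.

Let $t\le\ell$. On $[-\ell,2\ell]$ we have $\chi\ge\sqrt{2/\ell}\,\sin(k\,\cdot)$. Therefore
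$$\chi(h)\big(\chi(h+t)+\chi(h-t)\big)\ge2\cos(kt)\,\chi(h)^2.$$
In $I(t)$, bound the product of the two values of $F$ by half the sum of their squares. Expanding and using the last display, we obtain
$$I(t)\le(\cosh\gamma t-2\cos kt)\,\Theta(y)+\tfrac12e^{\gamma t}\Theta(y-t)+\tfrac12e^{-\gamma t}\Theta(y+t).$$

For $t>\ell$ the two translates of $\chi$ have disjoint supports. Cauchy–Schwarz then gives
$$I(t)\le\Phi(y)\big(e^{\gamma t}\Phi(y-t)+e^{-\gamma t}\Phi(y+t)\big).$$

Now use $\frac12r^2=\frac12+(r-1)+\frac12(r-1)^2$ and $2(1-\cos kt)\le k^2t^2$ for $t\le\ell$, and use $2\le k^2t^2$ for $t>\ell$. In both cases,
$$\begin{aligned}\frac{I(t)}{\Theta(y)}\le{}&4\sinh^2(\gamma t/2)+k^2t^2+e^{\gamma t}(r_--1)+e^{-\gamma t}(r_+-1)\\&+\tfrac12\mathbf 1_{\{t\le\ell\}}\big[e^{\gamma t}(r_--1)^2+e^{-\gamma t}(r_+-1)^2\big].\end{aligned}$$
Integrate against $j$. By (2.5) and (2.3),
$$He^{2sy}\le H+\frac{k^2H}{\gamma^2}+\frac{\mathcal L^-g(y)}{g(y)}+Q(y).$$
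This contradicts (6.2). ∎

### 6.3. A barrier for the limiting equation

Let $\vartheta=1+s/4$.

**Lemma 8.** *For each $\eta>0$ there is a smooth positive function $b$ with the following properties, where $C$ does not depend on $\eta$:*

- *$b=1+\eta$ on $(-\infty,0]$, and $b(x)$ is a constant multiple of $x^{-\vartheta}$ for large $x$;*
- *$L^-b(x)<x\,b(x)$ for all $x>0$;*
- *$\int_0^\infty b\le\kappa_s+C\eta$.*

*Proof.* Take $a$ from Section 5. Let $\tilde a=a*\psi$, where $\psi$ is a smooth probability density supported in $[0,\eta]$. Then $0\le\tilde a\le1$, and $\tilde a=1$ on $(-\infty,0]$. By (5.5) and (5.6),
$$L^-\tilde a\le x\tilde a\ \text{ on }(0,\infty),\qquad\int_0^\infty\tilde a\le\kappa_s+\eta.$$

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $w=\zeta+(1-\zeta)x^{-\vartheta}$, with $w=1$ on $(-\infty,1]$. Write $\zeta_T=\zeta(\cdot/T)$ and $w_T=w(\cdot/T)$. These functions are bounded by $1$, and their derivatives are bounded by $C/x$. Splitting the integral defining $L^-$ at $t=x/2$ gives
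$$|L^-\zeta_T(x)|+|L^-w_T(x)|\le C_0\,x^{-s}\,\mathbf 1_{\{x>T\}},$$
with $C_0$ independent of $T$.

For $x>T$ we have $xw_T(x)\ge T^\vartheta x^{-s/4}$. Fix $T\ge1$ with $T^\vartheta\ge3C_0$. Then $L^-w_T\le\frac13xw_T$ on $(0,\infty)$.

Next, for $x>0$,
$$L^-(\zeta_R\tilde a)(x)=\zeta_R(x)L^-\tilde a(x)+\int_0^\infty\tilde a(x-t)\big(\zeta_R(x-t)-\zeta_R(x)\big)\nu(t)\,dt\le x\zeta_R\tilde a+C_0x^{-s}\mathbf 1_{\{x>R\}}.$$
For $R$ large, the last term is at most $\frac\eta3xw_T$. So $b=\zeta_R\tilde a+\eta w_T$ has all the required properties. ∎

### 6.4. Completion of the proof for $s<1$

Fix $\eta$ and $b$; constants may now depend on them. Let $b_d=b\circ\xi_d$ and $g(y)=b_d(y/\delta)$. We verify (6.2) for large $d$. After division by $H\varepsilon$, it reads
$$\frac{L_d^-b_d(z)}{b_d(z)}+\frac Q{H\varepsilon}+\frac{k^2}{\gamma^2\varepsilon}<\xi_d(z).\tag{6.3}$$
Since $b(0)>1$, this is needed only for $z\ge z_0$, where $z_0>0$ does not depend on $d$.

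*The error terms.* On $[0,\infty)$ we have $(1+x)|b'|+(1+x)^2|b''|\le Cb$. Also $\xi_d'=1+\varepsilon\xi_d$. Hence
$$|b_d'|+|b_d''|\le Cb_d,\qquad b_d(z+t)\le e^{C|t|}b_d(z).\tag{6.4}$$
Since $\ell/\delta\to0$, (4.1) and (6.4) give, uniformly in $z$,
$$\frac Q{H\varepsilon}\le C\int_0^{\ell/\delta}t^2(p_d+2q_d)\,dt\to0.$$
Moreover, $k^2/(\gamma^2\varepsilon)=O(d^{-2/3}/\varepsilon)\to0$.

*Large $z$.* Put $x=\xi_d(z)\ge z$. For $z\ge2$ and $\varepsilon\le1$,
$$x\le ze^{\varepsilon z},\qquad x=\xi_d(z/2)\big(2+\varepsilon\xi_d(z/2)\big)\le3\,\xi_d(z/2)^2.$$
By (4.1) and (6.4), the $q_d$-part of $L_d^-b_d(z)$ is at most $Cb_d(z)$. Split the $p_d$-part at $t=1$ and $t=z/2$. For $z$ beyond a threshold independent of $d$, this gives
$$L_d^-b_d(z)\le Cb_d(z)+C\,\xi_d(z/2)^{-\vartheta}+Cz^{-s}e^{-s\varepsilon z/2}\le Cx^{-s/2}.$$
Thus $L_d^-b_d/b_d\le Cx^{1-s/4}\le x/2$ for $z\ge Z$, where $Z\ge2$ does not depend on $d$. So (6.3) holds on $[Z,\infty)$ for large $d$.

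*Bounded $z$.* The functions $b_d$ are bounded in $C^2$ and converge locally uniformly to $b$. By (4.1) and dominated convergence, $L_d^-b_d\to L^-b$ uniformly on $[z_0,Z]$. The strict inequality in Lemma 8 then gives (6.3) on this compact interval for large $d$.

Lemma 7 now shows that $\Phi\le g$ for all $D$, once $d$ is large. We use $\Phi\le1$ for $y\le0$ and substitute $e^{2sy}=1+\varepsilon x$ for $y>0$. Then (6.1) gives
$$M_{d,s}\le Ne^{2s\ell}\Big(1+\varepsilon\int_0^\infty b\Big).$$
Since $\ell=o(\varepsilon)$ and $\eta$ is arbitrary, Lemma 8 yields
$$M_{d,s}\le N\big(1+(\kappa_s+o(1))\varepsilon\big).$$
With Section 5 and Section 6.1, this proves the expansion in Theorem 1.

It remains to treat $C_{d,s}$. We have $\lambda(B_1)\ge H$ by (2.1), and $u_{B_1}(0)=1/(4^s\mu(1)\mu(d/2))$ by Getoor's formula [G]. Hence
$$N(1-O(1/d))\le C_{d,s}\le M_{d,s}.$$
This completes the proof of Theorem 1. ∎

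## 7. Proof of Theorem 3

We refine Panzo's resurrection argument. Let $D$ be bounded and convex. Write $X_t=W_{S_t}$, where $W$ is Brownian motion with generator $\Delta$ and $S$ is an independent $s$-stable subordinator. Let $v$ be the torsion function of $D$ for $W$, extended by zero, and let $m=\|v\|_\infty$.

Put $\sigma_0=0$ and
$$\tau_{n+1}=\inf\{t\ge S_{\sigma_n}:W_t\notin D\},\qquad\sigma_{n+1}=\inf\{t:S_t\ge\tau_{n+1}\}.$$
The sequence $(X_{\sigma_n})$ is a Markov chain, absorbed outside $D$. In [P, Section 3] it is shown that, for $x\in D$,
$$u_D(x)=\sum_{n\ge0}\mathbb E_x\big[\mathbb E_{X_{\sigma_n}}\sigma_1\big],\qquad\mathbb E_x\sigma_1\le\frac{v(x)^s}{\Gamma(1+s)},\qquad\mathbb P_x(X_{\sigma_n}\in D)\le2^{-n}.$$
Applying the Markov property at step $n-1$ to each term with $n\ge1$ gives
$$\Gamma(1+s)\|u_D\|_\infty\le m^s+2\sup_{x\in D}\mathbb E_x\,v(X_{\sigma_1})^s.\tag{7.1}$$

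Let $h$ be the signed distance to a supporting hyperplane of $D$ at $W_{\tau_1}$, positive on $D$. The function $\sqrt{2m}\,h-h^2/2$ has Laplacian $-1$, and it dominates $v$ on the boundary of $D\cap\{h<\sqrt{2m}\}$. By the maximum principle,
$$v\le\min\big(m,\sqrt{2m}\,h_+\big).$$

Write $S_{\sigma_1}=\tau_1(1+O)$. By scaling, $O$ is independent of $W$. By the classical overshoot formula [B, Chapter III], it has density
$$\frac{\sin\pi s}\pi\,\frac{x^{-s}}{1+x},\qquad x>0.$$
Given $O$ and the path of $W$ up to $\tau_1$, the variable $h(X_{\sigma_1})$ is centred Gaussian with variance $2\tau_1O$. It is positive with probability $\frac12$, and its mean given that it is positive is $2\sqrt{\tau_1O/\pi}$.

Apply Jensen's inequality first to this Gaussian variable and then to $\tau_1$, using $\mathbb E_x\tau_1\le m$. We get
$$\mathbb E_x\,v(X_{\sigma_1})^s\le\frac12\,\mathbb E_x\min\Big(m,\sqrt{8m\tau_1O/\pi}\Big)^s\le\frac12\,m^s\omega_s.$$
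So (7.1) gives
$$\|u_D\|_\infty\le\frac{1+\omega_s}{\Gamma(1+s)}\,m^s.$$

Let $\lambda^W(D)$ be the Brownian eigenvalue. The Chen–Song inequality [CS] states that $\lambda(D)\le\lambda^W(D)^s$. Since $m\,\lambda^W(D)\le C_{d,1}$, the stated bound follows.

Finally, $\omega_s=\mathbb E\min(1,8O/\pi)^{s/2}<1$. The integral multiplying $\sin(\pi s)/\pi$ in the definition of $\omega_s$ stays bounded as $s\uparrow1$, so $\omega_s=O(1-s)$. ∎
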